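\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[$K3$ surfaces with involution and the square of the fixed curve]
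{$K3$ surfaces with involution, equivariant analytic torsion,
and the square of the fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshikawa's theorem that the analytic torsion
invariant of $K3$ surfaces with involution is automorphic. The proof compares
the surface with the Cartesian square of its fixed curve. It treats all
topological types at once and uses no degenerating family.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A \emph{$2$-elementary $K3$ surface of type $M$} is a $K3$ surface $X$ with a
holomorphic involution $\iota$ that acts by $-1$ on holomorphic $2$-forms and
whose invariant lattice in $H^2(X,\Z)$ is isometric to $M$. Here $M$ is a
primitive $2$-elementary Lorentzian sublattice of the $K3$ lattice. Write $r$
for its rank and $M^\perp$ for its orthogonal complement. The fixed locus
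$C=X^\iota$ is a smooth curve, possibly empty or disconnected, whose total
genus $g$ depends only on $M$ \cite{Nikulin83}. The pair $(X,\iota)$ has a
period $\varpi(X,\iota)$ in the modular variety $\cM=\Omega^+/O^+(M^\perp)$,
where $\Omega^+$ is a domain of type IV of dimension $20-r$. The curve $C$ has
a period $J(X,\iota)$ in the Siegel modular variety of degree $g$.

Yoshikawa \cite{Yoshikawa04} used equivariant analytic torsion to attach a
positive number $\tau_M(X,\iota)$ to each such pair. He proved the following
theorem in \cite{Yoshikawa04} for $r\le17$ and in \cite{Yoshikawa12} for
$r\ge18$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every $M$ one can find an integer $\nu>0$, a meromorphic automorphic form
$\Psi_M$ for $O^+(M^\perp)$ of weight $\nu(r-6)$, and a Siegel modular form
$S_M$ of degree $g$ and weight $4\nu$, whose Petersson norms satisfy
\begin{equation}\label{eq:main}
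\tau_M(X,\iota)=\|\Psi_M(\varpi(X,\iota))\|^{-1/2\nu}\,
\|S_M(J(X,\iota))\|^{-1/2\nu}
\end{equation}
for all $2$-elementary $K3$ surfaces $(X,\iota)$ of type $M$.
\end{theorem}

Yoshikawa's proof integrates a curvature equation for $\log\tau_M$, so it has
to control $\tau_M$ along every divisor at infinity. For $r\ge18$ the
Baily--Borel boundary can be such a divisor. The proof in \cite{Yoshikawa12}
therefore uses the asymptotics of equivariant torsion under arbitrary
one-parameter degenerations \cite{Yoshikawa10}. It also needs an algebraic
approximation of analytic families and separate arguments for the two lattices
of rank $19$. The explicit formulae for $\Psi_M$ and $S_M$ in
\cite{Yoshikawa13,MaYoshikawa20} rest on Theorem~\ref{thm:intro}.

The aim of this note is to prove the theorem by looking at smooth surfaces
only. The curve $C$ is the fixed locus of two involutions: $\iota$ on $X$, and
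the exchange of the factors on $C\times C$. Its normal bundles in the two
surfaces are $K_C$ and $K_C^{-1}$. Modulo logarithms of algebraic functions,
the equivariant Quillen metric of each surface is a value of the unique
polynomial solution of a difference equation determined by the normal bundle.
The substitution $k\mapsto-k-1$ turns one solution into the other, and the
torsion of $C\times C$ is computed by separation of variables. Our one analytic
tool is Bismut's immersion formula \cite{Bismut95}, which also underlies
\cite{Yoshikawa04,Yoshikawa10}. We need it only for the empty submanifold and
for the fixed curve, where no singular current appears. We use no curvature
formula, no arithmetic Riemann--Roch theorem, and no distinction between
values of $r$.

The closest earlier work is that of Maillot and R\"ossler
\cite[Sect.\,4]{MaillotRossler09}. From the arithmetic Lefschetz formula
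\cite{KohlerRoessler01} and the arithmetic Riemann--Roch theorem
\cite{GilletSoule92} they derive an identity in an arithmetic Chow group which
contains our Theorem~\ref{thm:algebraic}. They do not discuss the compactified
moduli space. Section~\ref{sect:4} replaces both of these theorems by an
elementary argument, several ideas of which are borrowed. Tang \cite{Tang12}
obtains a fixed point formula by applying the immersion formula to the fixed
locus. R\"ossler \cite{Rossler21} treats involutions that fix a divisor by
passing to the quotient, and Gomezllata Marmolejo \cite{Gomezllata22} extends
his formula to Quillen metrics; Proposition~\ref{prop:difference} is a weak
form of these results. Applying a fixed point formula to the exchange of
factors is an idea of Nori \cite{Nori00}, also used in \cite{Rossler21}. What
appears to be new is the direct comparison of $X$ with $C\times C$, thanks to
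which neither fixed point formula has to be evaluated.

Section~\ref{sect:2} recalls Bismut's formula and the definition of $\tau_M$.
Section~\ref{sect:3} collects standard facts about the moduli space.
Section~\ref{sect:4} contains the comparison, and Section~\ref{sect:5} deduces
Theorem~\ref{thm:intro}.

\section{Equivariant Quillen metrics and the invariant $\tau_M$}\label{sect:2}

\subsection{Equivariant Quillen metrics}
Let $Z$ be a compact K\"ahler manifold, not necessarily connected, on which
$\Z_2=\{1,\iota\}$ acts by holomorphic isometries. Let $E$ be an equivariant
holomorphic vector bundle with a Hermitian metric. All metrics are understood
to be invariant, and we follow the normalizations of \cite{Bismut95}. Let
$\square_j$ be the Laplacian on $E$-valued $(0,j)$-forms, restricted to the
orthogonal complement of its kernel. The equivariant analytic torsion is
\[
\tau_\iota(Z,E)=e^{-\zeta'(0)},\qquad
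\zeta(z)=\sum_j(-1)^j j\,\Tr[\iota\,\square_j^{-z}].
\]
We omit $E$ when it is the trivial Hermitian line bundle. Denote the
eigenspaces of $\iota$ by superscripts $\pm$ and set
\[
\lambda(E)=\bigotimes_j
\bigl(\det H^j(Z,E)^+\otimes(\det H^j(Z,E)^-)^{-1}\bigr)^{(-1)^j}.
\]
This line carries the Quillen metric
$\|\cdot\|_Q^2=\tau_\iota(Z,E)\|\cdot\|_{L^2}^2$. For trivial actions we get
the ordinary torsion $\tau$ and the ordinary Quillen metric. Twisting $E$ by
the sign character $\epsilon$ replaces the Hermitian line $\lambda(E)$ by its
dual.

\begin{theorem}[Bismut]\label{thm:bismut}
Suppose that $Z$ is a surface and that $C=Z^\iota$ is a curve or is empty.
Give $C$ and its normal bundle $N$ the induced metrics. Let $L$ be an
equivariant Hermitian line bundle such that $\iota$ acts trivially on $L|_C$.
\begin{enumerate}
\item If $0\to E'\to E\to E''\to0$ is an exact sequence of equivariant bundles
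with arbitrary metrics, then the logarithm of the norm of the canonical
isomorphism
\[
\lambda(E'\otimes L^k)\otimes\lambda(E''\otimes L^k)\cong\lambda(E\otimes L^k)
\]
is an affine function of $k\in\Z$.
\item Give the ideal sheaf $\cO(-C)$ a metric whose restriction to $C$ is that
of $N^{-1}$. Then the norm of the canonical isomorphism
\[
\lambda(L(-C))\otimes\lambda(L|_C)\cong\lambda(L)
\]
depends only on the degrees of $TC$, $N$ and $L$ on the components of $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both assertions are special cases of \cite[Th.\,0.1]{Bismut95}, which we
recall. Let $Y\subset Z$ be an invariant submanifold, $F$ an equivariant
Hermitian bundle on $Y$, and $(\xi,v)$ an equivariant resolution of $F$ by
Hermitian bundles on $Z$. Assume Bismut's condition (A): the natural
isomorphisms $H_j(\xi|_Y)\cong\Lambda^jN_{Y/Z}^*\otimes F$ are isometries.
Then the logarithm of the squared norm of
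$\bigotimes_j\lambda(\xi_j)^{(-1)^j}\cong\lambda(F)$ is the sum, with fixed
signs, of the four terms
\begin{gather*}
\int_{Z^\iota}\Td_\iota(TZ)\,T_\iota(\xi),\qquad
\int_{Y^\iota}
\frac{\widetilde{\Td}_\iota(TY,TZ|_Y)}{\Td_\iota(N_{Y/Z})}\ch_\iota(F),\\
\int_{Z^\iota}\Td_\iota(TZ)R_\iota(TZ)\ch_\iota(\xi),\qquad
\int_{Y^\iota}\Td_\iota(TY)R_\iota(TY)\ch_\iota(F).
\end{gather*}
(Two components of $Z$ exchanged by $\iota$ contribute nothing to either
side.) The last two terms are characteristic numbers. In the second,
$\widetilde{\Td}_\iota$ is the Bott--Chern class of the normal sequence of
$Y$. In the first, the current $T_\iota(\xi)$ on $Z^\iota$ is the normalized
derivative at $0$ of the Mellin transform of $\alpha_t-\alpha_\infty$. Here
\[
\alpha_t=\Tr_{\rm s}\bigl[\iota\,\deg\,
\exp\bigl(-(\nabla+\sqrt t\,(v+v^*))^2\bigr)\bigr]
\]
is formed on $\xi|_{Z^\iota}$ from the Chern connection $\nabla$ and the
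grading operator $\deg$, and $\alpha_\infty$ is its limit as $t\to\infty$.

For (1), take $Y=\emptyset$ and let $\xi$ be the given sequence. Only the
first term remains. Since $Z^\iota$ is a curve, the definition gives
$T_\iota(\xi\otimes L^k)=T_\iota(\xi)(1+k\,c_1(L))$.

For (2), take $Y=C$ and $\xi=[L(-C)\to L]$. Condition (A) is our hypothesis on
$\cO(-C)$. As $v$ vanishes on $Z^\iota$, the form $\alpha_t$ is independent of
$t$, so $T_\iota(\xi)=0$. The eigenbundles of $\iota$ split the normal
sequence holomorphically and orthogonally, so $\widetilde{\Td}_\iota=0$. Only
the characteristic numbers remain.
\end{proof}

\subsection{The invariant $\tau_M$}
Let $(X,\iota)$ be of type $M$, and let $C_i$ be the components of
$C=X^\iota$. Choose an invariant K\"ahler form $\kappa$ and a holomorphic
$2$-form $\eta\ne0$. Put $\vol(X)=(2\pi)^{-2}\int_X\kappa^2/2$,
$\vol(C_i)=(2\pi)^{-1}\int_{C_i}\kappa$ and
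$\|\eta\|^2=(2\pi)^{-2}\int_X\eta\wedge\bar\eta$. Yoshikawa's invariant is
\begin{equation}\label{eq:tau}
\begin{split}
\tau_M(X,\iota)={}&\vol(X)^{\frac{14-r}4}\,\tau_\iota(X)
\prod_i\vol(C_i)\,\tau(C_i)\\
&\times\exp\left[\frac18\int_C
\log\left(\frac{\eta\wedge\bar\eta}{\kappa^2/2}\cdot
\frac{\vol(X)}{\|\eta\|^2}\right)c_1(TC,\kappa|_C)\right].
\end{split}
\end{equation}
It does not depend on the choices \cite[Th.\,5.7]{Yoshikawa04}. The
topological Lefschetz formula gives
\begin{equation}\label{eq:euler}
\int_Cc_1(TC)=2+r-(22-r)=2r-20.
\end{equation}
We shall evaluate \eqref{eq:tau} with the following metric.

\begin{lemma}\label{lem:metric}
Given $\eta$, there is an invariant K\"ahler form for which $\eta$ has
pointwise norm $1$ along $C$. Equivalently, the isomorphism $N\cong K_C$ given
by contraction with $\eta$ is an isometry.
\end{lemma}

\begin{proof}
The surface $X$ is projective, since its invariant lattice lies in the Picard
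lattice and contains a class of positive square. Let $\kappa_0$ be the
pull-back of a K\"ahler form on the smooth projective surface $X/\iota$. It is
semipositive, and its nonzero null vectors are the anti-invariant tangent
vectors at points of $C$. In particular it defines a metric on $K_C$, and
hence, through $\eta$, on $N=\cO(C)|_C$. Extend this to an invariant metric on
$\cO(C)$, and let $s$ be the canonical section.

At a point of $C$, the form $i\partial\bar\partial|s|^2$ corresponds to the
Hermitian form $|ds|^2$, which vanishes on $TC$ and is the chosen metric on
$N$. By compactness, $\kappa_0+t\,i\partial\bar\partial|s|^2$ is positive for
small $t>0$. For this K\"ahler form $|\eta|$ is constant along $C$, and a
rescaling makes the constant equal to $1$.
\end{proof}

\section{The moduli space and algebraic families}\label{sect:3}

\subsection{Automorphic forms}
The domain $\Omega^+$ is one of the two components of
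\[
\{[x]\in\PP(M^\perp\otimes\C);\ \langle x,x\rangle=0,\
\langle x,\bar x\rangle>0\},
\]
and $O^+(M^\perp)$ is its stabilizer in $O(M^\perp)$. The period map
identifies the coarse moduli space of pairs of type $M$ with a dense Zariski
open subset $\cM^o\subset\cM$ \cite[Th.\,1.8]{Yoshikawa04}. Periods and
torsion vary continuously in the Kuranishi family of $(X,\iota)$, so $J$ and
$\tau_M$ are continuous on $\cM^o$ \cite[Sects.\,3 and 5]{Yoshikawa04}. Let
$\cM^*$ be the Baily--Borel compactification of $\cM$.

Fix $l\in M^\perp\otimes\R$ with $l\ne0$ and $\langle l,l\rangle\ge0$, and put
$P([x])=\langle x,\bar x\rangle/|\langle x,l\rangle|^2$. We use the definition
of \cite[Def.\,5.1]{Yoshikawa12}, including its condition at the boundary.

\begin{definition}\label{def:automorphic}
A nonzero meromorphic function $\Psi$ on $\Omega^+$ is a \emph{meromorphic
automorphic form of weight $w$}, with Petersson norm $\|\Psi\|^2=P^w|\Psi|^2$,
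if the following hold.
\begin{itemize}
\item[(i)] For some unitary character $\chi$ and all $\gamma\in O^+(M^\perp)$,
\[
\Psi([\gamma x])=\chi(\gamma)
\bigl(\langle\gamma x,l\rangle/\langle x,l\rangle\bigr)^w\,\Psi([x]).
\]
\item[(ii)] On the regular part of $\cM^*$, the function $\log\|\Psi\|^2$ is
locally integrable and $-dd^c\log\|\Psi\|^2=w\,\varTheta-\delta_D$. Here $D$
is a divisor on $\cM^*$, and $\varTheta$ is the trivial extension of the
K\"ahler form $-dd^c\log P$ of the Bergman metric.
\end{itemize}
\end{definition}

By \cite{BailyBorel66} there are an integer $w>0$ and an ample line bundle
$\cL$ on $\cM^*$ whose pull-back to $\Omega^+$ is, equivariantly, the $w$-th
power of the tautological bundle. Writing a rational section of $\cL^a$ as
$\Psi\cdot(x/\langle x,l\rangle)^{\otimes aw}$, we identify it with a function
$\Psi$ satisfying (i) with weight $aw$ and $\chi=1$. A regular section that
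vanishes on $\cM^*\setminus\cM$ is called a cusp form. After replacing $\cL$
by a power, we may assume that the cusp forms in $H^0(\cM^*,\cL)$ embed $\cM$
in a projective space. We fix this $\cL$ and its weight $w$.

\begin{lemma}\label{lem:mumford}
For $a\in\Z$, every nonzero rational section of $\cL^a$ is a meromorphic
automorphic form of weight $aw$. Cusp forms have bounded Petersson norm.
\end{lemma}

\begin{proof}
There is nothing to prove if $\cM$ is a point. Otherwise, let
$p\colon\widetilde\cM\to\cM^*$ be a smooth toroidal compactification of the
quotient of $\Omega^+$ by a neat subgroup of finite index. By
\cite[Th.\,3.1 and Prop.\,3.4]{Mumford77}, the Petersson metric on $p^*\cL$ is
good. Thus, if $e$ is a local frame and $z$ a local equation of the boundary,
then $\|e\|^{\pm1}$ is bounded near the boundary by a power of $|\log|z||$,
and the current $dd^c\log\|e\|^2$ is the trivial extension of its restriction
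to the interior \cite[Sect.\,1]{Mumford77}. The first property shows that the
norm of a cusp form tends to $0$ at the boundary. The two properties and the
Poincar\'e--Lelong formula give (ii) for $p^*\Psi$ on $\widetilde\cM$. Pushing
forward by $p$ and dividing by $\deg p$ gives (ii) for $\Psi$.
\end{proof}

\subsection{Algebraic families of $2$-elementary $K3$ surfaces}
By an \emph{algebraic family of type $M$} we mean the following data:
\begin{itemize}
\item[(a)] a smooth irreducible affine variety $B$ and a closed subvariety
$\cX\subset\PP^n\times B$ with smooth projection $\pi\colon\cX\to B$;
\item[(b)] an involution $\iota$ of $\cX$ over $B$ that makes each fiber $X_b$
a $2$-elementary $K3$ surface of type $M$;
\item[(c)] nowhere vanishing algebraic sections $\eta$ of $\pi_*K_{\cX/B}$ and
$\omega$ of $\det\pi_*K_{\cC/B}$, where $\cC=\cX^\iota$, a smooth family of
curves over $B$.
\end{itemize}
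The $L^2$-norms $\|\eta\|$ and $\|\omega\|$ are functions on $B$ which do not
depend on any K\"ahler metric. We also write $\varpi$ and $J$ for the two
period maps on $B$. When $g=0$, we take $\omega=1$ and regard the constant $1$
as a Siegel modular form of any weight.

\begin{lemma}\label{lem:periods}
Let $F\in H^0(\cM^*,\cL)$ be a cusp form and $G$ a Siegel modular form of
degree $g$ and weight $k$. For an algebraic family of type $M$, there are
regular functions $f,h$ on $B$ such that
\[
\|F\circ\varpi\|=|f|\,\|\eta\|^w,\qquad \|G\circ J\|=|h|\,\|\omega\|^k.
\]
Moreover, $\varpi\colon B\to\cM$ is a morphism of algebraic varieties.
\end{lemma}

\begin{proof}
A Siegel modular form of weight $k$ defines an algebraic section of the $k$-th
power of the Hodge line bundle of any principally polarized abelian scheme
over $B$ \cite[Ch.\,V, Sect.\,1]{FaltingsChai90}, and its Petersson norm is
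the $L^2$-norm up to a constant. Applying this to the relative Jacobian of
$\cC$ gives $h$.

A local marking identifies the class of $\eta_b$ with a vector
$x(b)\in M^\perp\otimes\C$ over $\Omega^+$. Write the value of the section $F$
at $[x(b)]$ as $f(b)\,(x(b)/2\pi)^{\otimes w}$. Then $f$ does not depend on
the marking, is holomorphic on $B$, and satisfies the stated identity.

To see that $f$ is regular, embed $B$ as a closed subvariety of an affine
space and let $\theta$ be the Fubini--Study form. The fiberwise ratio
$\theta^2/(\eta\wedge\bar\eta)$ is a continuous semialgebraic function on
$\cX$. Since $\PP^n(\C)$ is a compact real algebraic set, $\cX$ is a closed
semialgebraic subset of a Euclidean space. A continuous semialgebraic function
on such a set has polynomial growth \cite[Prop.\,2.6.2]{BCR98}, so
$\theta^2\le c(1+|b|^2)^e\,\eta\wedge\bar\eta$ on $X_b$ for some constants
$c,e$. Integrating over $X_b$ shows that $\|\eta\|^{-1}$ has polynomial
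growth. So does $f$, because $\|F\|$ is bounded. Hence $f$ extends
meromorphically to a smooth projective compactification of $B$, and is
therefore regular.

Finally, apply this to a basis $F_0,\dots,F_m$ of the cusp forms. In the
resulting projective embedding of $\cM$ we have $\varpi=(f_0:\dots:f_m)$.
\end{proof}

\begin{lemma}\label{lem:family}
There is an algebraic family of type $M$ for which $\varpi$ is dominant.
\end{lemma}

\begin{proof}
Each $(X,\iota)$ embeds in some $\PP^n$ so that $\iota$ is induced by a
diagonal matrix with entries $\pm1$: use $L\otimes\iota^*L$ with $L$ very
ample. For each such matrix, the smooth invariant surfaces form a locally
closed subset of the Hilbert scheme. Stratify these subsets into countably
many smooth irreducible affine varieties, and keep the strata that contain a
pair of type $M$. All fibers over these strata are of type $M$, because the
type is invariant under deformation. Refine the strata so that the sections in
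(c) exist. The period images of the resulting countably many families cover
$\cM^o$. A complex variety is not a countable union of proper subvarieties, so
one of these images is Zariski dense.
\end{proof}

\section{The algebraicity of $\tau_M$}\label{sect:4}

Let $B$ be a smooth irreducible affine variety. Consider real functions
defined on nonempty Zariski open subsets of $B$, with no regularity assumed.
Identify two of them if, on some nonempty Zariski open set, their difference
is
\begin{equation}\label{eq:trivial}
c+\tfrac1m\log|f|^2,\qquad c\in\R,\quad m\in\Z_{>0},\quad f\in\C(B)^\times.
\end{equation}
The classes form a $\Q$-vector space $V$.

Let $\cZ\to B$ be a smooth projective family with a fiberwise action of
$\Z_2$, and let $E$ be an equivariant algebraic vector bundle on $\cZ$. Choose
a K\"ahler metric on each fiber $Z_b$ and a metric on each $E|_{Z_b}$. These
choices may depend on $b$ in any way. Over a nonempty Zariski open set the
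direct images of $E$ are locally free and commute with base change, so the
lines $\lambda(E|_{Z_b})$ form an algebraic line bundle there. If $\sigma$ is
a nonzero rational section of this bundle, the class
\[
q_\cZ(E)=\bigl[\,\log\|\sigma\|_Q^2\,\bigr]\in V
\]
does not depend on $\sigma$. We have $q_\cZ(E\otimes\epsilon)=-q_\cZ(E)$. The
isomorphisms of Theorem~\ref{thm:bismut} come from long exact cohomology
sequences. In a family, each of them is therefore algebraic over a nonempty
Zariski open set, and gives a relation between the classes $q$.

\subsection{A difference equation}
For a sequence $a=(a_k)_{k\in\Z}$ in $V$, put $(\Delta a)_k=a_{k+1}-a_k$. Call
$a$ \emph{polynomial} if $\Delta^na=0$ for some $n$. The polynomial sequences
form a subspace $\mathcal P\subset V^\Z$, stable under translations and
reflections of the index. Moreover,
\begin{equation}\label{eq:unique}
a\in\mathcal P\ \text{ and }\ a_k+a_{k-1}=0\ \text{ for all }k
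\quad\Longrightarrow\quad a=0,
\end{equation}
since such a sequence satisfies $\Delta^na=(-2)^na$.

\begin{proposition}\label{prop:difference}
Suppose that $\cZ$ is a family of surfaces and that its fixed locus $\cC$ is a
family of curves or is empty. Give $\cC$ and its normal bundle $N$ the induced
metrics and the trivial action. Then there is a polynomial sequence $a$ in $V$
such that
\[
a_0=q_\cZ(\cO),\qquad a_k+a_{k-1}=q_\cC(N^k)\quad(k\in\Z).
\]
\end{proposition}

\begin{proof}
The quotient map $p\colon\cZ\to\cZ/\iota$ is a double covering of smooth
quasi-projective varieties. Write $p_*\cO=\cO\oplus A$, where $A$ is the line
bundle of anti-invariant functions, and set $H=p^*A^{-1}$ with its natural
action. The anti-invariant functions generate the ideal of $\cC$, so
\[
\cO(-\cC)\cong H^{-1}\otimes\epsilon.
\]
In particular $H|_\cC\cong N$, and $\iota$ acts trivially on $H|_\cC$. On each
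fiber, extend the metric of $N$ to an invariant metric on $H$. Put
$a_k=q_\cZ(H^k)$. Theorem~\ref{thm:bismut}\,(2) applies to
\[
0\longrightarrow H^{k-1}\otimes\epsilon\longrightarrow H^k
\longrightarrow N^k\longrightarrow0,
\]
and the degrees occurring there are independent of $b$. Hence
$a_k=-a_{k-1}+q_\cC(N^k)$.

It remains to show that $a$ is polynomial. For an equivariant bundle $E$ with
metrics, let $\Phi(E)$ be the class of the sequence
$(q_\cZ(E\otimes H^k))_k$ in $V^\Z/\mathcal P$. By
Theorem~\ref{thm:bismut}\,(1), $\Phi$ is additive in exact sequences, whatever
the metrics. Taking $E''=0$ shows that it is independent of the metrics on
$E$. So $\Phi$ is an additive map on the Grothendieck ring of equivariant
vector bundles on $\cZ$, and it turns multiplication by $H-1$ into $\Delta$.

The element $H-1$ of this ring is nilpotent. Indeed, write
$A^{-1}=L_1\otimes L_2^{-1}$, where $L_j$ is a line bundle on $\cZ/\iota$
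generated by $n_j$ global sections. The Koszul complex of these sections is
exact, so $(1-p^*L_j^{-1})^{n_j}=0$. Thus $p^*L_1$ and $p^*L_2$ are unipotent,
and so is $H$.

For large $n$ we conclude that $\Delta^n\Phi(\cO)=\Phi((H-1)^n)=0$. This says
that $\Delta^na$ is polynomial, and hence so is $a$.
\end{proof}

\subsection{The square of a curve}
Let $\cC\to B$ be a smooth projective family of curves with K\"ahler forms
$\kappa$ on the fibers. Let $\iota$ act on $\cW=\cC\times_B\cC$ by exchanging
the factors, and give the fibers of $\cW$ the forms
$\frac12({\rm pr}_1^*\kappa+{\rm pr}_2^*\kappa)$. The fixed locus is the
diagonal, which is isometric to $\cC$. The map $v\mapsto(v,-v)$ is an isometry
from $K_{\cC/B}^{-1}$ onto its normal bundle.

\begin{lemma}\label{lem:square}
We have $q_\cW(\cO)=2\,q_\cC(\cO)$.
\end{lemma}

\begin{proof}
Let $C$ be a fiber of $\cC$ and put $U_j=H^j(C,\cO)$. By the K\"unneth
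formula, the $(+)$- and $(-)$-eigenspaces of $H^j(C\times C,\cO)$ are
\[
\Sym^2U_0,\ \Lambda^2U_0\quad(j=0),\qquad
\Lambda^2U_1,\ \Sym^2U_1\quad(j=2),
\]
and two copies of $U_0\otimes U_1$ for $j=1$. These identifications are
isometries up to universal constants. For a Hermitian space $U$ there is a
natural isomorphism
\[
\det\Sym^2U\otimes(\det\Lambda^2U)^{-1}\cong(\det U)^2,
\]
since $GL(U)$ acts on both sides by $\det^2$, and its norm depends only on
$\dim U$. We obtain an isomorphism
$\lambda(\cO_{C\times C})\cong\lambda(\cO_C)^2$ which is algebraic over $B$
and has constant norm for the $L^2$-metrics.

Now we compare the torsions. Functions do not contribute to $\zeta$. On
$(0,1)$-forms, $\iota$ exchanges the two summands coming from the two factors,
so its trace on each eigenspace of the Laplacian is zero. Let $\phi_i$ be an
orthonormal basis of eigenforms of type $(0,1)$ on $C$, with eigenvalues
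$\mu_i$, and put $\zeta_C(z)=\sum_{\mu_i>0}\mu_i^{-z}$. Thus
$\log\tau(C)=\zeta_C'(0)$. The forms
$\phi_{ij}={\rm pr}_1^*\phi_i\wedge{\rm pr}_2^*\phi_j$ are an orthogonal basis
of the $(0,2)$-forms on $C\times C$. They have eigenvalues $2(\mu_i+\mu_j)$,
and $\iota^*\phi_{ij}=-\phi_{ji}$. Therefore
$\zeta(z)=-2\cdot4^{-z}\zeta_C(z)$, and
\[
\log\tau_\iota(C\times C)=2\log\tau(C)-2\,\zeta_C(0)\log4.
\]
The last term is independent of $b$, by the classical formula
$\zeta_C(0)=\chi_{\rm top}(C)/6-\dim U_0$.
\end{proof}

\subsection{Comparison of the two surfaces}

\begin{theorem}\label{thm:algebraic}
For every algebraic family of type $M$, the following identity holds in $V$:
\[
\log\tau_M+\frac{r-6}4\log\|\eta\|^2+\log\|\omega\|^2=0.
\]
\end{theorem}

\begin{proof}
On each $X_b$ choose the K\"ahler form that Lemma~\ref{lem:metric} provides
for $\eta_b$. Contraction with $\eta$ then identifies the normal bundle of
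$\cC$ in $\cX$ with $K=K_{\cC/B}$, algebraically and isometrically. Apply
Proposition~\ref{prop:difference} to $\cX$ and to $\cW=\cC\times_B\cC$. We get
polynomial sequences $a$ and $a'$ with $a_0=q_\cX(\cO)$, $a'_0=q_\cW(\cO)$ and
\[
a_k+a_{k-1}=q_\cC(K^k),\qquad a'_k+a'_{k-1}=q_\cC(K^{-k}).
\]
By the second equation, the polynomial sequence $(a'_{-k-1})_k$ also solves
the first. So $a_k=a'_{-k-1}$ by \eqref{eq:unique}. In particular
$a_0=a'_{-1}=q_\cC(\cO)-a'_0$, and Lemma~\ref{lem:square} gives
\begin{equation}\label{eq:key}
q_\cX(\cO)+q_\cC(\cO)=0.
\end{equation}

We now write out the two terms. The involution acts by $+1$ on $H^0(X,\cO)$
and by $-1$ on $H^2(X,\cO)$, and $H^1(X,\cO)=0$. Serre duality is algebraic in
families and preserves $L^2$-norms up to constants, so we may regard
$1\otimes\eta$ as a section of $\lambda(\cO_X)$. Likewise $\lambda(\cO_C)$ is
generated by $(\bigwedge_i1_{C_i})\otimes\omega$, where $1_{C_i}$ is the
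characteristic function of $C_i$. This generator is defined up to sign, and
its square is an algebraic section over $B$. Hence, in $V$,
\begin{align*}
q_\cX(\cO)&=\log\bigl(\vol(X)\,\tau_\iota(X)\bigr)+\log\|\eta\|^2,\\
q_\cC(\cO)&=\sum_i\log\bigl(\vol(C_i)\,\tau(C_i)\bigr)+\log\|\omega\|^2.
\end{align*}
Since $|\eta|=1$ along $C$, formula \eqref{eq:euler} shows that the
exponential factor in \eqref{eq:tau} is a constant multiple of
$(\vol(X)/\|\eta\|^2)^{(r-10)/4}$. The total exponent of $\vol(X)$ in
\eqref{eq:tau} is therefore $1$, and
\[
\log\tau_M=q_\cX(\cO)+q_\cC(\cO)
-\Bigl(1+\frac{r-10}4\Bigr)\log\|\eta\|^2-\log\|\omega\|^2.
\]
The theorem follows from \eqref{eq:key}.
\end{proof}

\section{The automorphy of $\tau_M$}\label{sect:5}

Siegel modular forms of a suitable weight have no common zero
\cite{BailyBorel66}. So there is a Siegel modular form $G$ of degree $g$ and
of some weight $4\ell$, $\ell\in\Z_{>0}$, such that $\|G\circ J\|$ is not
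identically zero on $\cM^o$. In \eqref{eq:main} a pole of $\Psi_M$ may cancel
a zero of $S_M\circ J$, and at such a point the product of the norms means its
continuous extension. The last assertion below shows that this convention can
be avoided in the range considered in \cite{Yoshikawa12}.

\begin{theorem}\label{thm:main}
For any such $G$ there are a positive multiple $\nu$ of $\ell$ and a
meromorphic automorphic form $\Psi_M$ for $O^+(M^\perp)$, of weight $\nu(r-6)$
and with trivial character, such that \eqref{eq:main} holds on all of $\cM^o$
with $S_M=G^{\nu/\ell}$. If $r\ge18$, then $G$ can be chosen so that $\Psi_M$
and $S_M\circ J$ have neither zeros nor poles over $\cM^o$.
\end{theorem}

\begin{proof}
Take a nonzero cusp form $F\in H^0(\cM^*,\cL)$. On the subset of $\cM^o$ where
$F$ and $G\circ J$ do not vanish, put
\[
u=\log\tau_M+\frac{r-6}{4w}\log\|F\|^2+\frac1{4\ell}\log\|G\circ J\|^2.
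\]
Take a family as in Lemma~\ref{lem:family}. Its period image is dense in
$\cM^o$, so neither $F$ nor $G\circ J$ vanishes identically on $B$. By
Lemma~\ref{lem:periods} and Theorem~\ref{thm:algebraic}, the class of
$u\circ\varpi$ in $V$ is zero. Thus
\[
u\circ\varpi=c+\tfrac1m\log|f|^2
\]
on a nonempty Zariski open set $B'\subset B$, with $c,m,f$ as in
\eqref{eq:trivial} and $f$ invertible on $B'$.

Take the closure of a closed point of the generic fiber of $B'\to\cM$ and
shrink it. This gives a locally closed subvariety $T\subset B'$ which is
finite and \'etale, say of degree $d$, over a nonempty Zariski open set
$U\subset\cM^o$. Let $\varphi\in\C(\cM^*)^\times$ be the norm of $f|_T$.
Averaging over the fibers of $T\to U$, we find
\[
u=c+\tfrac1{md}\log|\varphi|^2\qquad\text{on }U.
\]
Let $\nu>0$ be a common multiple of $w$, $\ell$ and $md$, and set
\[
\Psi_M=e^{-2\nu c}\,\varphi^{-4\nu/(md)}\,F^{\nu(r-6)/w},\qquad
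S_M=G^{\nu/\ell}.
\]
Then $S_M$ has weight $4\nu$, and $\Psi_M$ is a rational section of
$\cL^{\nu(r-6)/w}$. By Lemma~\ref{lem:mumford}, $\Psi_M$ is a meromorphic
automorphic form of weight $\nu(r-6)$. The formula for $u$ becomes
\[
\|\Psi_M\|\cdot\|S_M\circ J\|=\tau_M^{-2\nu}\qquad\text{on }U.
\]
Since $U$ is dense and $\tau_M$ is continuous and positive, this proves
\eqref{eq:main} on $\cM^o$.

The same identity shows that $\Psi_M$ and $\Psi_M^{-1}$ are locally bounded,
and hence holomorphic, over the part of $\cM^o$ where $G\circ J\ne0$. If
$r\ge18$, then $C$ has at most one irrational component and $g\le2$
\cite[Th.\,4.2.2]{Nikulin83}. Take $G=1$ if $g=0$, the discriminant cusp form
of weight $12$ if $g=1$, and the product of the fourth powers of the ten even
theta constants if $g=2$. In each case $G$ does not vanish at the Jacobian of
any smooth connected curve of genus $g$. This proves the last assertion.
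\end{proof}

\begin{remark}
Because we work modulo the functions \eqref{eq:trivial}, the argument does not
compute the order of $\Psi_M$ along $\cM^*\setminus\cM^o$, and
Theorem~\ref{thm:intro} makes no assertion about it. For the behavior along
the discriminant see \cite[Th.\,5.2]{Yoshikawa12}, and for explicit formulae
see \cite{Yoshikawa13,MaYoshikawa20}.
\end{remark}

\end{document}
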